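\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\tp}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Rational K-matrices and nilpotent orbits}
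\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the invertible solutions of the rational Reflection equation that degenerate at
infinity, for every simple Lie algebra $\g$ and every non-trivial finite dimensional irreducible
module over its Yangian. When such solutions exist, they are in bijection with the non-zero
$e\in\g$ satisfying $(\ad e)^3=0$, and their symmetry subalgebras are the spherical centralizers
of $e$. This solves a problem posed by Gombor.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the Reflection equation whose R-matrix comes from the Yangian of a complex
simple Lie algebra $\g$. The equation goes back to Cherednik and Sklyanin \cite{Ch,Skl}. Its
invertible solutions $K(u)$, the K-matrices, define integrable boundary conditions for
$\g$-invariant spin chains and field theories. A K-matrix breaks $\g$ down to a subalgebra $\kk$,
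and a classification has to begin with the question of which subalgebras occur.

Most of the existing theory concerns quasi-classical K-matrices, those that can be normalized to
have an invertible limit as $u\to\infty$. They were related to symmetric pairs and twisted Yangians
by Delius, MacKay and Short \cite{DMS}. Gombor \cite{G} deduced from the equation itself that
$(\g,\kk)$ is then a symmetric pair. He also showed that $K$ is determined by the pair when $\kk$
is semisimple, and that there is room for one free parameter otherwise. The corresponding coideal
subalgebras of Yangians have recently been classified by Lu \cite{L}.

There are also K-matrices which are invertible at generic $u$ but degenerate at infinity. Gombor
observed in an example that their symmetry need not be reductive, and posed the problem of
classifying them \cite[Section 5]{G}. The answer is known for the vector representation of
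$\mathfrak{gl}(N)$, where they are $1+ue$ with $e^2=0$ \cite{MRS,A2}. The orthogonal and
symplectic lists of \cite{A1} assume a prescribed shape of the matrix. We are not aware of a
classification for general modules or for exceptional $\g$.

A related picture appears in the work of Mudrov and Stukopin \cite{MS} on affine Lie superalgebras.
They look for classical K-matrices among matrix invariants of spherical subalgebras, which are
given by generators and are not required to be fixed points of an involution. For the diagrams
they call waif, the invariant is a nilpotent matrix $\mathcal N$ with $(\ad\mathcal N)^3=0$. We
show that nilpotent invariants of this kind account for all rational K-matrices outside the
quasi-classical theory.

More precisely, let $V$ be a non-trivial finite dimensional irreducible module over the Yangian.
With every non-zero $e\in\g$ subject to $(\ad e)^3=0$ we associate a K-matrix $K_e$ on $V$ whose
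symmetry subalgebra is the centralizer of $e$. We prove that every K-matrix, ordinary or twisted,
is either quasi-classical or, up to a scalar factor and a shift of $u$, one of the $K_e$. The exact
statement is Theorem \ref{main}. The proof is uniform in $\g$ and $V$. For $E_8$, for instance, it
yields two families of solutions, of dimensions $58$ and $92$, in every fundamental module.

The argument has two parts. First we recover $\kk$ from an arbitrary solution. We apply a block
Gauss decomposition, as in \cite{BrK}, to Sklyanin's dressed K-matrix \cite{Skl}, and obtain
$[\kk^\perp,\kk^\perp]\subset\kk$. This amounts to a Lagrangian subalgebra in $\g\oplus\g$, a
familiar degeneration of the graph of an automorphism, cf.\ \cite{EL}. It follows that $\kk$ is
either symmetric or contains the nilradical of a proper parabolic subalgebra. In the second case
$K$ is a deformation of a $\g$-invariant solution, and it is controlled by expansions at infinity
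of the kind used in \cite{G}.

Secondly, we construct $K_e$ from a coproduct equation for a universal K-matrix. Such equations
come from \cite{DKM,BK,AV}. We solve ours by Drinfeld's cohomological induction \cite{D2}, using a
parity argument in the spirit of \cite{D2,DS} in orders $0$ and $2$ in $e$. The term of order $1$
is explicit. The obstructions of order $3$ and higher vanish because $(\ad e)^3=0$.

We consider only invertible solutions with numerical entries. We do not repeat the count of
parameters in the quasi-classical case, nor do we address existence there.

Here is the plan of the paper. Section \ref{Sec_Y} recalls the Yangian and states the theorem.
Section \ref{Sec_sym} describes the symmetry subalgebra of a K-matrix, and Section \ref{Sec_inv}
studies $\g$-invariant solutions. The matrices $K_e$ are constructed in Section \ref{Sec_nil}, and
the classification is completed in Section \ref{Sec_class}. Section \ref{Sec_basic} spells it out
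for the basic modules.

\section{Yangians and Reflection equation}
\label{Sec_Y}

Let $\g$ be a complex simple Lie algebra and $G$ its simply connected group. Fix a non-zero
invariant form on $\g$ and an orthonormal basis $\{x_\mu\}$, and put $\Omega=\sum x_\mu\tp x_\mu$.
A subalgebra $\kk\subset\g$ is spherical if $\g=\kk+\bb$ for some Borel subalgebra $\bb$. We write
$\F=\C((u^{-1}))$. The results recalled in the next two subsections are due to Drinfeld \cite{D1};
see \cite[Chapter 12]{CP} and \cite{GTW,W} for expositions and proofs.

\subsection{The Yangian and its symmetries}

The Yangian $Y=Y(\g)$ is a Hopf algebra generated by $U(\g)$ and elements $J(x)$, linear in
$x\in\g$, which satisfy $[x,J(y)]=J([x,y])$ and
$$
\Delta J(x)=J(x)\tp1+1\tp J(x)+\tfrac12[x\tp1,\Omega].
$$
Each of the remaining relations is either even or odd in $J$. Setting $\deg x=0$ and $\deg J(x)=1$
defines a filtration $U(\g)=Y_0\subset Y_1\subset\ldots$ by locally finite $\ad\g$-modules. The
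associated graded Hopf algebra is $U(\g[t])$, and the symbol of $J(x)$ is $xt$.

The group $\Aut\g$ acts on $Y$ by Hopf automorphisms. We also use the maps
$$
\begin{array}{lll}
\tau_c:& x\mapsto x,& J(x)\mapsto J(x)+cx,\\
\psi:& x\mapsto x,& J(x)\mapsto -J(x),\\
\sigma:& x\mapsto -x,& J(x)\mapsto -J(x).
\end{array}
$$
The shift $\tau_c$ is a Hopf automorphism. The involution $\psi$ preserves the product and
reverses the coproduct. The involution $\sigma$ is the antipode composed with a shift, so it
reverses both. It commutes with $\psi$, $\tau_c$ and $\ad\g$, and it acts by $-1$ on $\g[t]$.
Furthermore, $\psi\tau_c=\tau_{-c}\psi$. The pullbacks of a module $V$ along $\tau_c$ and $\psi$
are denoted by $V_c$ and $V^\psi$.

We say that a series $\sum_i z_iu^i\in Y^{\tp k}((u^{-1}))$ has \emph{degree} $\leqslant n$ if
every $z_i$ has filtration degree $\leqslant n-i$. Its \emph{symbol} in degree $n$ is the formal
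sum of the symbols of the $z_i$ in degrees $n-i$. This is an element of the completion of
$U(\g[t])^{\tp k}$ with respect to the grading, and it vanishes exactly when the series has degree
$\leqslant n-1$. Symbols are compatible with the product, $\Delta$, $\sigma$ and $\ad\g$. A sum of
series whose degrees tend to $-\infty$ converges.

\subsection{R-matrices}

There is a unique series $\Rc(u)\in1+u^{-1}(Y\tp Y)[[u^{-1}]]$ such that
\begin{gather}
\Rc(u)\,(\tau_u\tp\id)\Delta(y)=(\tau_u\tp\id)\Delta^{\rm op}(y)\,\Rc(u),\qquad y\in Y,
\label{intertw}\\
(\Delta\tp\id)\Rc=\Rc_{13}\Rc_{23},\qquad(\id\tp\Delta)\Rc=\Rc_{13}\Rc_{12}.
\label{cabling}
\end{gather}
It satisfies
\begin{gather}
\Rc(u)^{-1}=\Rc_{21}(-u),\qquad(\tau_a\tp\tau_b)\Rc(u)=\Rc(u+a-b),
\label{unit}\\
\Rc(u)=\exp(\Omega/u)+\Theta u^{-2}+O(u^{-3}),\qquad
\Theta=\sum_\mu\bigl(x_\mu\tp J(x_\mu)-J(x_\mu)\tp x_\mu\bigr).
\label{expansion}
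\end{gather}
Its coefficient at $u^{-r-1}$ has filtration degree $r$ and symbol $\Omega\,(t_2-t_1)^r$. In
particular, $\Rc-1$ has degree $\leqslant-1$. Uniqueness and (\ref{unit}) imply that $\Rc$ is
$\Aut\g$-invariant and that
\begin{equation}
(\sigma\tp\sigma)\Rc(u)=\Rc(u),\qquad(\psi\tp\psi)\Rc(u)=\Rc_{21}(u).
\label{Rsym}
\end{equation}
The image $R^{VW}(u)$ of $\Rc(u)$ in a pair of finite dimensional irreducible modules is a
polynomial matrix times a scalar from $\F$.

\subsection{K-matrices}

From now on $(V,\pi_V)$ is a non-trivial finite dimensional irreducible $Y$-module. The module
$(W,\pi_W)$ is its pullback along any composition of shifts, $\psi$ and automorphisms of $\g$. The
algebra $\g$ acts faithfully on $V$ and $W$, with the same trace form. We omit $\pi_V$ and $\pi_W$
on elements of $\g$. For $K,K'\in\Hom(V,W)((u^{-1}))$ put
\begin{equation}
\begin{split}
\Ec(K,K')={}&R^{WW}_{21}(u-v)\,K_1(u)\,R^{VW}_{12}(u+v)\,K'_2(v)\\
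&-K'_2(v)\,R^{VW}_{21}(u+v)\,K_1(u)\,R^{VV}_{12}(u-v).
\end{split}
\label{RE}
\end{equation}
The Reflection equation is $\Ec(K,K)=0$. Its ordinary version corresponds to $W=V$, and the other
choices of $W$ give its twisted versions.

Since $R^{WW}$ equals $R^{VV}$ or $R^{VV}_{21}$, the two terms of (\ref{RE}) carry the same scalar
factor. So $\Ec(K,K')=0$ can be read, with polynomial R-matrices, as an identity over the ring
$\C((u^{-1}))\tp\C((v^{-1}))$. We are free to restore the factor and to expand the identity either
in $v^{-1}$ or by total degree in $u,v$.

\begin{definition}
A K-matrix is an invertible solution of $\Ec(K,K)=0$. It is called quasi-classical if it is
$\F$-proportional to a power series in $u^{-1}$ with invertible constant term, and singular
otherwise. Its symmetry subalgebra is $\kk=\{x\in\g\mid xK=Kx\}$.
\end{definition}

Note that $K(u)$ is a K-matrix for $W=(V^\psi)_c$ if and only if $K(u+c/2)$ is a K-matrix for
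$W=V^\psi$. The rest of the paper proves the following.

\begin{thm}
\label{main}
\begin{itemize}
\item[i)] Singular K-matrices exist if and only if $W\simeq(V^\psi)_c$ for some $c\in\C$.
\item[ii)] For $W=V^\psi$, there is a $G$-equivariant bijection $e\mapsto K_e$ from
$$
\{e\in\g\mid e\neq0,\ (\ad e)^3=0\}
$$
onto the set of singular K-matrices modulo $\F^\times$. The symmetry subalgebra of $K_e$ is the
centralizer of $e$. The inverse map is determined by
\begin{equation}
\lim_{u\to\infty}\frac{\tr\bigl(K(u)x\bigr)}{u\,\tr K(u)}=\frac{\tr(ex)}{\dim V},\qquad x\in\g.
\label{inverse}
\end{equation}
\item[iii)] Every K-matrix has a spherical symmetry subalgebra and is proportional to a rational
matrix. The same is true for solutions that are meromorphic on $\C$ and generically invertible.
\end{itemize}
\end{thm}

\section{Symmetry subalgebras of K-matrices}
\label{Sec_sym}

Fix a K-matrix $K$. In this section we find what its behaviour at infinity implies for $\kk$.

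\subsection{Asymptotic data}

Consider the pairs $(A(u),A'(u))\in(\End V\oplus\End W)[[u^{-1}]]$ such that $KA=A'K$. Their
constant terms form an associative subalgebra $\Lambda\subset\End V\oplus\End W$.

Write $K$ in the Smith form $K=gDg'^{-1}$. Here $X=\oplus_m X_m$ is a $\mathbb Z$-graded vector
space, $D$ acts on $X_m$ by $u^m$, and $g\colon X\to W$, $g'\colon X\to V$ are invertible over
$\C[[u^{-1}]]$. Identify $V$ and $W$ with $X$ through $g'(\infty)$ and $g(\infty)$. Split an
operator on $X$ as $A=A_-+A_0+A_+$, into the parts that lower, preserve and raise the grading.
Conjugation by $D$ multiplies the block $X_n\to X_m$ by $u^{m-n}$, whence
\begin{equation}
\Lambda=\{(A,A')\mid A_+=0,\ A'_-=0,\ A_0=A'_0\}.
\label{Lambda}
\end{equation}
In particular, $K$ is quasi-classical if and only if $\Lambda$ projects onto $\End V$. Put
$$
\kk'=\{x\in\g\mid(x,x)\in\Lambda\},\qquad\mm=\{y\in\g\mid(y,-y)\in\Lambda\}.
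$$
Clearly $\kk\subset\kk'$. Since $\Lambda$ is an algebra,
\begin{equation}
[\kk',\kk']\subset\kk',\qquad[\kk',\mm]\subset\mm,\qquad[\mm,\mm]\subset\kk'.
\label{brackets}
\end{equation}
By (\ref{Lambda}), $\tr A=\tr A'$ on $\Lambda$. Applying this to $(xy,-xy)$ gives $\kk'\perp\mm$.

\subsection{Generators}

Following Sklyanin, introduce the series
$$
S(v)=(\id\tp\pi_W)\bigl(\Rc(v)\bigr)\,K_2(v)\,(\id\tp\pi_V)\bigl(\Rc(-v)\bigr)^{-1}
$$
with coefficients in $Y\tp\Hom(V,W)$. Let $B\subset Y$ be the unital subalgebra generated by the
matrix entries of these coefficients. Move the two R-matrices depending on $u-v$ to the opposite
sides of the equation and use (\ref{unit}). This shows that $\Ec(K',K)=0$ is equivalent to
\begin{equation}
K'(u)\,\pi_V(\tau_ub)=\pi_W(\tau_{-u}b)\,K'(u),\qquad b\in B.
\label{Bint}
\end{equation}
In particular, (\ref{Bint}) holds for $K'=K$.

\begin{lemma}
\label{generators}
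Let $x\in\mm^\perp$ and $r\geqslant0$ be even, or let $x\in\kk'^\perp$ and $r>0$ be odd. Then
$B\cap Y_r$ contains an element with symbol $xt^r$.
\end{lemma}

\begin{proof}
The matrix $M=g(v)^{-1}S(v)g'(v)$ has entries in $B((v^{-1}))$. It has the form $(1+A)D(1+A')$,
where the entries of $A$ and $A'$ are series of degree $\leqslant-1$. The coefficients of $A$ and
$A'$ at $v^{-r-1}$ have symbols
\begin{equation}
(-1)^r\sum_\mu x_\mu t^r\tp\pi_W(x_\mu)\qquad\mbox{and}\qquad\sum_\mu x_\mu t^r\tp\pi_V(x_\mu).
\label{symbols}
\end{equation}
Let $\Gamma$ be the group of matrices that differ from $1$ by entries of degree $\leqslant-1$.
Write $\equiv$ for equality modulo entries of degree $\leqslant-2$. By Gauss elimination, every
element of $\Gamma$ factors in $\Gamma$ as $LN$ with $L_+=0$ and $N=1+N_+$. Make three such
factorizations:
$$
1+A=L_1N_1,\qquad1+A'=L_2N_2,\qquad(D^{-1}N_1D)L_2=L_3N_3.
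$$
The third is possible because $D^{-1}N_1D\equiv1$, which also gives $L_3\equiv L_2$ and
$N_3\equiv1$. Then $M=LDN$, where
\begin{equation}
L=L_1(DL_3D^{-1})\equiv1+A_-+A_0+A'_0,\qquad N=N_3N_2\equiv1+A'_+.
\label{LN}
\end{equation}

The blocks of $M$ are $M_{mn}=\sum_{l\geqslant\max(m,n)}L_{ml}v^lN_{ln}$. Descending induction on
$l$ shows that the $l$-th block column of $L$ and the $l$-th block row of $N$ have entries in
$B[[v^{-1}]]$. Indeed, the column is found from the blocks with $m\leqslant n=l$. The row is then
found from the blocks with $n<m=l$, because $L_{ll}$ is invertible over $B[[v^{-1}]]$.

By (\ref{symbols}) and (\ref{LN}), the coefficients at $v^{-r-1}$ of the entries of $L$ and $N$
have symbols $\sum_\mu\ell(x_\mu)x_\mu t^r$, where $\ell$ runs over the matrix entries of the map
$$
y\mapsto\bigl((-1)^r\pi_W(y)_-,\ \ (-1)^r\pi_W(y)_0+\pi_V(y)_0,\ \ \pi_V(y)_+\bigr).
$$
The vectors $\sum_\mu\ell(x_\mu)x_\mu$ span the orthogonal complement of the kernel of this map.
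By (\ref{Lambda}), the kernel is $\mm$ for even $r$ and $\kk'$ for odd $r$.
\end{proof}

\begin{propn}
\label{perp}
One has $\kk=\kk'=\mm^\perp\subset B$. In particular, $[\kk^\perp,\kk^\perp]\subset\kk$.
\end{propn}

\begin{proof}
Lemma \ref{generators} with $r=0$ gives $\mm^\perp\subset B$. Then $\mm^\perp\subset\kk$ by
(\ref{Bint}), while $\kk\subset\kk'\subset\mm^\perp$.
\end{proof}

\subsection{Symmetric and parabolic cases}

Put $\nn=\kk\cap\mm$. This is the radical of the invariant form restricted to $\kk$.

\begin{propn}
\label{symmetric}
A K-matrix is quasi-classical if and only if $\nn=0$. In that case $\kk=\g^\theta$ for an
automorphism $\theta$ with $\theta^2=\id$, and $\pi_V(\tau_uB)$ spans $\End V\tp\F$ over $\F$.
\end{propn}

\begin{proof}
If $x\in\nn$, then $(x,0)\in\Lambda$. For quasi-classical $K$ this forces $x=0$.

Suppose that $\nn=0$. Then $\g=\kk\oplus\mm$, and (\ref{brackets}) gives $\theta$. It also gives
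$\kk\neq0$, as $\g$ is not abelian. Consider the $\F$-linear combinations of the pairs
$(\pi_V(\tau_ub),\pi_W(\tau_{-u}b))$, $b\in B$, that are regular at infinity. By (\ref{Bint}),
their constant terms form a subalgebra $\Lambda'\subset\Lambda$. It contains $(x,x)$ for
$x\in\kk$. If $b\in B$ has symbol $yt$ with $y\in\mm$, then $\tau_ub=uy+b$, so
$(y,-y)\in\Lambda'$. Thus the first projection of $\Lambda'$ contains $\pi_V(\g)$.

Now take a non-zero $x\in\kk$ and $b\in B$ with symbol $xt^2$. Then $\tau_ub=u^2x+ub'+b$ with
$b'\in2J(x)+U(\g)$. Subtracting $u^2(x,x)$ and dividing by $u$, we find
$(\pi_V(b'),-\pi_W(b'))\in\Lambda'$. So the first projection of $\Lambda'$ contains $\pi_V(J(x))$,
and therefore all of $\pi_V(Y)=\End V$. This proves the remaining assertions.
\end{proof}

\begin{propn}
\label{parabolic}
Suppose that $K$ is singular. Then $\nn$ is the nilradical of a proper parabolic subalgebra. Let
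$d\in\g$ define its $\mathbb Z$-grading, so that $\nn=\oplus_{i>0}\g_i$. The decomposition of $K$
into $d$-weight components has the form
\begin{equation}
K=K^{[0]}+\sum_{i>0}K^{[i]},
\label{weights}
\end{equation}
where all $K^{[i]}$ are $\nn$-invariant and $K^{[0]}$ is a $\g$-invariant K-matrix.
\end{propn}

\begin{proof}
By (\ref{brackets}), $\nn$ and $\pp=\kk+\mm=\nn^\perp$ are subalgebras. For $x\in\nn$ we have
$(x,0)\in\Lambda$, so $\pi_V(x)=\pi_V(x)_-$ and $x$ is nilpotent. Hence $\nn$ lies in the
nilradical of a Borel subalgebra $\bb$, and $\pp\supset\bb$. Thus $\pp$ is parabolic, with
nilradical $\pp^\perp=\nn\neq0$.

In an irreducible $\g$-module of highest weight $\lambda$, the $\nn$-invariants have $d$-weight
$\lambda(d)$. Since $\g$ is simple and $d\neq0$ is dominant, $\lambda(d)>0$ unless $\lambda=0$.
As $K$ is $\nn$-invariant, this gives (\ref{weights}) with $\g$-invariant $K^{[0]}$. R-matrices
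commute with $\g$, so the weight zero part of $\Ec(K,K)$ is $\Ec(K^{[0]},K^{[0]})$. Finally, $d$ is
traceless on $V$ and $W$. So every term of $\det K$, computed in weight bases, has total weight
zero, and $\det K^{[0]}=\det K\neq0$.
\end{proof}

\section{Invariant K-matrices and their deformations}
\label{Sec_inv}

Proposition \ref{parabolic} leads us to $\g$-invariant K-matrices. We study them through the
leading terms of (\ref{RE}).

Suppose that $V$ and $W$ are identified as $\g$-modules. Let $K=Au^p+\ldots$ and
$K'=A'u^q+\ldots$ be arbitrary series, where the dots stand for lower powers of $u$. By
(\ref{expansion}), $\Ec(K,K')$ has total degree at most $p+q-1$, and its component of that degree
is
\begin{equation}
u^pv^q\left(\frac{[\Omega,A_1A'_2]}{u-v}+\frac{A_1\Omega A'_2-A'_2\Omega A_1}{u+v}\right).
\label{first}
\end{equation}
If $K$ and $K'$ commute with $\g$, then the terms made only of the exponentials in
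(\ref{expansion}) cancel identically. The total degree is then at most $p+q-2$, with the component
\begin{equation}
u^pv^q\left(\frac{\Theta^{WW}_{21}A_1A'_2-A_1A'_2\Theta^{VV}_{12}}{(u-v)^2}
+\frac{A_1\Theta^{VW}_{12}A'_2-A'_2\Theta^{VW}_{21}A_1}{(u+v)^2}\right).
\label{second}
\end{equation}

\subsection{Uniqueness}

\begin{propn}
\label{invariant}
If a $\g$-invariant K-matrix exists, then $W\simeq(V^\psi)_c$ for some $c\in\C$. For $W=V^\psi$ it
is unique modulo $\F^\times$, and it can be normalized as $1+O(u^{-1})$.
\end{propn}

\begin{proof}
An invariant $K$ is quasi-classical by Proposition \ref{symmetric}. Identify the $\g$-modules $V$
and $W$ through its constant term. Then (\ref{second}) with $A=A'=1$ gives
$\Theta^{WW}_{21}=\Theta^{VV}_{12}$, that is,
$$
\sum_\mu\phi(x_\mu)\tp x_\mu=\sum_\mu x_\mu\tp\phi(x_\mu),\qquad\phi(x)=\pi_V(J(x))+\pi_W(J(x)).
$$
So the $\g$-equivariant map $\phi$ takes values in $\g$, and $\phi(x)=cx$. The constant term of $K$
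is therefore a $Y$-isomorphism $(V^\psi)_c\to W$.

Let $W=V^\psi$. Then $c=0$, because a non-zero shift moves the roots of the Drinfeld polynomials.
So the constant term is scalar. Suppose that $K$ and $K+H$ are two distinct invariant K-matrices,
both normalized to have trace $\dim V$. Then $H=Au^p+\ldots$, where $p<0$, $A\neq0$ and $\tr A=0$.
We have $\Ec(H,K)+\Ec(K,H)+\Ec(H,H)=0$. Omitting $\pi_V$, we also have
$$
\Theta^{WW}_{21}=\Theta^{VV}_{12}=\Theta,\qquad
\Theta^{VW}_{12}=\Theta^{VW}_{21}=-\sum_\mu\bigl(x_\mu\tp J(x_\mu)+J(x_\mu)\tp x_\mu\bigr).
$$
By (\ref{second}), the component of total degree $p-2$ reads
$$
\left(\frac1{(u-v)^2}-\frac1{(u+v)^2}\right)\bigl(v^pC_{21}-u^pC_{12}\bigr)=0,\qquad
C=\sum_\mu[J(x_\mu),A]\tp x_\mu.
$$
Since $p\neq0$, we get $C=0$. Thus $A$ commutes with $Y$ and is a scalar, a contradiction.
\end{proof}

\subsection{Linearized equation}

\begin{lemma}
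\label{tangent}
Let $W=V^\psi$ and let $K_0=1+O(u^{-1})$. Suppose that $H\neq0$ has weight $i\neq0$ with respect to
a semisimple $d\in\g$, and that $\Ec(H,K_0)+\Ec(K_0,H)=0$. Then $H=ue+O(1)$ for a non-zero
$e\in\g$ of weight $i$.
\end{lemma}

\begin{proof}
Let $H=Au^p+\ldots$ with $A\neq0$. Formula (\ref{first}) gives
$$
u^{p-1}[\Omega,A_1]+v^{p-1}[\Omega,A_2]=0.
$$
As $A$ does not commute with $d$, we have $[\Omega,A_1]\neq0$. Hence $p=1$ and
$$
\sum_\mu[x_\mu,A]\tp x_\mu=-\sum_\mu x_\mu\tp[x_\mu,A].
$$
This implies $[\g,A]\subset\g$. In particular, $A=i^{-1}[d,A]$ belongs to $\g$.
\end{proof}

\section{K-matrices from nilpotent invariants}
\label{Sec_nil}

In this section $W=V^\psi$, and $e\in\g$ satisfies $(\ad e)^3=0$. We say that $d\in\g$ is
\emph{adapted} to $e$ if it defines a $\mathbb Z$-grading $\g=\oplus_{|i|\leqslant j}\g_i$ with
$j>0$ and $e\in\g_j$. For $e\neq0$, the semisimple element of an $\mathfrak{sl}(2)$-triple through
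$e$ is adapted, with $j=2$. Conversely, every element of the top component of a non-trivial
grading has $(\ad e)^3=0$.

\subsection{Coproduct equation}

Put $\Fc=(\id\tp\psi)\Rc(2u)$. The series $\Fc-1$ has degree $\leqslant-1$, and (\ref{cabling})
gives
\begin{equation}
(\Delta\tp\id)\Fc=\Fc_{13}\Fc_{23},\qquad(\id\tp\Delta)\Fc=\Fc_{12}\Fc_{13}.
\label{Fcab}
\end{equation}
For $a,b\in Y((u^{-1}))$ write $a\star b=(a\tp1)\Fc(1\tp b)$. This operation is $\g$-equivariant.
Let $\varsigma$ be $\sigma\tp\sigma$ followed by the flip of tensor factors. It is an
anti-automorphism of $Y\tp Y$, and it fixes $\Fc$ by (\ref{Rsym}). Therefore
\begin{equation}
\varsigma\Delta=\Delta\sigma,\qquad\varsigma(a\star b)=\sigma(b)\star\sigma(a).
\label{parity}
\end{equation}
We look for series $\Kc^{(n)}\in Y((u^{-1}))$ of finite degree such that
\begin{equation}
\Delta\Kc^{(n)}=\sum_{i=0}^n\Kc^{(i)}\star\Kc^{(n-i)},\qquad n\geqslant0.
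\label{copr}
\end{equation}
We say that a series has \emph{no adjoint component} if its coefficients project to zero in the
isotypic component of type $\g$ of the $\ad\g$-module $Y$.

\begin{lemma}
\label{primitive}
Let $a-1$ and $b-1$ have degree $\leqslant-1$. Suppose that $z$ has finite degree, has no adjoint
component, and satisfies $\Delta z=z\star b+a\star z$. Then $z=0$.
\end{lemma}

\begin{proof}
Otherwise $z$ has a non-zero leading symbol. This symbol is primitive, so it lies in $\g[[t]]$.
But it has no adjoint component.
\end{proof}

The equation with $n=1$ has an explicit solution.

\begin{lemma}
\label{order1}
Suppose that $\Kc^{(0)}$ is $\g$-invariant and solves (\ref{copr}) for $n=0$. Then
\begin{equation}
\Kc^{(1)}=\tfrac12\bigl(I\,\Kc^{(0)}+\Kc^{(0)}I\bigr),\qquad I=J(e)+ue,
\label{K1}
\end{equation}
solves it for $n=1$.
\end{lemma}

\begin{proof}
Put $\gamma=\frac12[e\tp1,\Omega]$ and $k=\Kc^{(0)}$. Write (\ref{intertw}) for $y=J(e)$ at the
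point $2u$. Subtract from both coproducts the element $u(e\tp1+1\tp e)$, which commutes with
$\Rc$, and apply $\id\tp\psi$. The result is $\Fc(I_1-I_2+\gamma)=(I_1-I_2-\gamma)\Fc$, or
$$
(I_2+\gamma)\Fc+\Fc(I_1+\gamma)=I_1\Fc+\Fc I_2.
$$
Now $\Delta I=I_1+I_2+\gamma$, and $\gamma\in\g\tp\g$ commutes with $k_1$ and $k_2$. Hence
\begin{align*}
\Delta(Ik+kI)&=I_1k_1\Fc k_2+k_1\Fc k_2I_2+k_1\bigl((I_2+\gamma)\Fc+\Fc(I_1+\gamma)\bigr)k_2\\
&=(Ik+kI)\star k+k\star(Ik+kI).\qedhere
\end{align*}
\end{proof}

\subsection{Inductive construction}

We use the cohomology of the coalgebra $U(\mathfrak a)$ of a complex Lie algebra $\mathfrak a$,
see \cite[Proposition 2.2]{D2}. Suppose that $\xi\in U(\mathfrak a)^{\tp2}$ satisfies
\begin{equation}
(\Delta\tp\id)\xi+\xi\tp1=(\id\tp\Delta)\xi+1\tp\xi.
\label{cocycle}
\end{equation}
Then, for some $y\in U(\mathfrak a)$,
\begin{equation}
\xi=\Delta y-y\tp1-1\tp y+\omega,\qquad\omega=\tfrac12(\xi-\xi_{21})\in\wedge^2\mathfrak a.
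\label{cobound}
\end{equation}
The element $y$ is unique if we require that it have no linear term under the symmetrization
$S(\mathfrak a)\simeq U(\mathfrak a)$. We apply this to $\mathfrak a=\g[t]$, separately in each
degree in $t$.

\begin{propn}
\label{universal}
There is a unique solution of (\ref{copr}) in series of finite degree such that
\begin{itemize}
\item $\Kc^{(0)}$ is $\g$-invariant and $\Kc^{(0)}-1$ has degree $\leqslant-1$,
\item $\Kc^{(1)}$ is given by (\ref{K1}),
\item $\Kc^{(n)}$ has no adjoint component for $n\geqslant2$.
\end{itemize}
For every $d$ adapted to $e$, the series $\Kc^{(n)}$ has weight $nj$. Furthermore,
$\tau_a\Kc^{(n)}(u)=\Kc^{(n)}(u+a)$.
\end{propn}

\begin{proof}
Uniqueness follows by induction on $n$ from Lemma \ref{primitive}, applied to the difference of
two solutions.

Fix an adapted $d$. We construct $\Kc^{(n)}$ by induction so that
\begin{equation}
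\sigma\Kc^{(n)}=(-1)^n\Kc^{(n)},\qquad[d,\Kc^{(n)}]=nj\,\Kc^{(n)},\qquad[\g,\Kc^{(0)}]=0.
\label{symm}
\end{equation}
For $n\geqslant2$ the weight $nj$ does not occur in $\g$, so there will be no adjoint component.
The step $n=1$ is Lemma \ref{order1}, and (\ref{symm}) is clear from (\ref{K1}).

Let $n\neq1$, and suppose that the lower terms solve their equations. Start with the approximation
$\Kc^{(0)}=1$ if $n=0$, and with $\Kc^{(n)}=0$ otherwise. Let $Z^{(n)}$ be the left-hand side of
(\ref{copr}) minus the right-hand side. It has degree $\leqslant r$ for some $r$, where
$r\leqslant-1$ if $n=0$. We show how to lower $r$ while keeping (\ref{symm}).

With a formal variable $\epsilon$, put $\Kc=\sum_{i\leqslant n}\epsilon^i\Kc^{(i)}$ and
$Z=\Delta\Kc-\Kc\star\Kc$. Coassociativity and (\ref{Fcab}) give
$$
(\Delta\tp\id)Z+Z_{12}\Fc_{13}\Fc_{23}\Kc_3=(\id\tp\Delta)Z+\Kc_1\Fc_{12}\Fc_{13}Z_{23}.
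$$
Here the terms cubic in $\Kc$ have cancelled, because $\Kc_2$ commutes with $\Fc_{13}$. The
expansion of $Z$ starts with $\epsilon^nZ^{(n)}$. Taking the coefficient at $\epsilon^n$, we see
that the symbol $\xi$ of $Z^{(n)}$ in degree $r$ satisfies (\ref{cocycle}).

The obstruction $\omega$ in (\ref{cobound}) vanishes. Indeed, (\ref{parity}) and (\ref{symm}) give
$\varsigma\xi=(-1)^n\xi$, hence $\varsigma\omega=(-1)^n\omega$. But $\varsigma$ acts by $-1$ on
$\wedge^2\g[t]$, so $\omega=0$ for $n=0,2$. For $n\geqslant3$, the element $\omega$ has weight
$nj$, whereas the weights of $\wedge^2\g[t]$ do not exceed $2j$.

By its uniqueness, the normalized $y$ in (\ref{cobound}) has the properties required of
$\Kc^{(n)}$ in (\ref{symm}). The filtration of $Y$ has a splitting that commutes with $\ad\g$ and
$\sigma$. Use it to lift $y$ to a series $\hat y$ of degree $\leqslant r$ with the same
properties. Replacing $\Kc^{(n)}$ with $\Kc^{(n)}-\hat y$ subtracts $\Delta y-y\tp1-1\tp y=\xi$
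from the symbol of $Z^{(n)}$. For $n=0$ there is an extra term $\hat y\star\hat y$, but it has
degree $\leqslant2r<r$. So the new $Z^{(n)}$ has degree $\leqslant r-1$, and the iteration
converges to a solution. By uniqueness, this solution is independent of $d$.

Finally, let $\partial$ be the derivation of $Y$ with $\tau_a=\exp(a\partial)$, and put
$\nabla=\partial-d/du$. Extended to tensor powers, $\nabla$ commutes with $\Delta$ and $\ad\g$. It
kills $I$, and it kills $\Fc$ by (\ref{unit}). Apply it to (\ref{copr}). Induction on $n$ gives
$\nabla\Kc^{(n)}=0$, by Lemma \ref{primitive} for $n\neq1$ and by (\ref{K1}) for $n=1$. The last
assertion now follows from Taylor's formula.
\end{proof}

Uniqueness also shows that $\Kc^{(n)}$ depends on $e$ in a $G$-equivariant way, and that it is
multiplied by $s^n$ when $e$ is replaced with $se$.

\subsection{Evaluation}

The weights of $\End V$ are bounded, so the sum
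\begin{equation}
K_e(u)=\sum_{n\geqslant0}\pi_V\bigl(\Kc^{(n)}(u)\bigr)
\label{Ke}
\end{equation}
is finite. We regard it as a map $V\to V^\psi$. Its first term is $K_0=1+O(u^{-1})$, and its second
term is $ue+O(1)$.

\begin{propn}
\label{existence}
The matrix $K_e$ is a K-matrix satisfying (\ref{inverse}). It is singular for $e\neq0$, and its
symmetry subalgebra is the centralizer of $e$.
\end{propn}

\begin{proof}
Write (\ref{copr}) in the variable $v$, apply $\pi_V\tau_a\tp\pi_V$, and sum over $n$. The image of
$\sum_n\Delta\Kc^{(n)}$ is
$$
K_{e,1}(v+a)\,R^{VW}_{12}(2v+a)\,K_{e,2}(v).
$$
Similarly, the image of $\sum_n\Delta^{\rm op}\Kc^{(n)}$ is
$K_{e,2}(v)R^{VW}_{21}(2v+a)K_{e,1}(v+a)$. By (\ref{intertw}), these two operators are intertwined
by the polynomial form of $R^{VV}_{12}(a)=R^{WW}_{21}(a)$. This is the Reflection equation after
the substitution $u=v+a$.

The substitution is injective on $\C((u^{-1}))\tp\C((v^{-1}))$. Indeed, let
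$\sum_if_i(v+a)h_i(v)=0$ with $f_i$ linearly independent over $\C$. Then $\sum_if_i^{(k)}h_i=0$
for all derivatives $f_i^{(k)}$. The Wronskian of the $f_i$ is non-zero, so all $h_i$ vanish.
Hence $\Ec(K_e,K_e)=0$.

The terms of (\ref{Ke}) with $n>0$ have positive weight. Therefore $\det K_e=\det K_0=1+O(u^{-1})$
and $\tr K_e=\tr K_0$. A quasi-classical matrix with this determinant is regular at infinity, which
$K_e$ is not for $e\neq0$. Only the term with $n=1$ has an adjoint component, so only this term
contributes to $\tr(K_ex)$. That gives (\ref{inverse}). Thus the equivariant map $e\mapsto K_e$ is
injective, and $e$ and $K_e$ have the same stabilizer in $G$.
\end{proof}

\section{Classification}
\label{Sec_class}

\subsection{Singular K-matrices}

\begin{proof}[Proof of Theorem \ref{main} i) and ii)]
Let $K$ be singular. By Propositions \ref{parabolic} and \ref{invariant}, $W\simeq(V^\psi)_c$.
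Conversely, for such $W$ singular K-matrices exist by Proposition \ref{existence}, since a long
root vector satisfies $(\ad e)^3=0$. This proves i). It remains to show that, for $W=V^\psi$, the
matrix $K$ is proportional to some $K_e$.

Take $\nn$ and $d$ from Proposition \ref{parabolic}. By Proposition \ref{invariant}, we can
normalize $K$ so that $K^{[0]}=K_0$. As $K$ is singular, $K\neq K_0$. Let $j>0$ be the least weight
with $K^{[j]}\neq0$. The part of the Reflection equation of weight $j$ is
$\Ec(K^{[j]},K_0)+\Ec(K_0,K^{[j]})=0$. By Lemma \ref{tangent}, $K^{[j]}=ue+O(1)$ with a non-zero
$e\in\g_j$. This $e$ is $\nn$-invariant, so $\g_j$ is the top component of the grading. Thus
$(\ad e)^3=0$ and $d$ is adapted to $e$.

Suppose that $K\neq K_e$. Let $H$ be the non-zero component of $K-K_e$ of the least weight $i$.
Then $i\geqslant j$, because the terms of (\ref{Ke}) have weights $nj$. The part of
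$\Ec(K,K)-\Ec(K_e,K_e)$ of weight $i$ is $\Ec(H,K_0)+\Ec(K_0,H)$. By Lemma \ref{tangent},
$H=ue'+O(1)$ with a non-zero $e'\in\g_i$. For $i>j$ this is impossible because $\g_i=0$. For $i=j$
it is impossible because the terms $ue$ cancel in $H$. Hence $K=K_e$.
\end{proof}

\subsection{Sphericity and rationality}

\begin{lemma}
\label{rigid}
If $K$ is a K-matrix and $\Ec(K',K)=0$, then $K'\in\F K$.
\end{lemma}

\begin{proof}
By (\ref{Bint}), $K^{-1}K'$ commutes with $\pi_V(\tau_uB)$. It suffices to show that this algebra
spans $\End V\tp\F$. For quasi-classical $K$ that is Proposition \ref{symmetric}. Otherwise we may
assume $K=K_e$. The generators of $B$ for the matrix $K_{se}$ are polynomial in $s\in\C$. Choose
monomials in these generators whose images form a basis at $s=0$. They still form a basis at some
$s\neq0$. Since $se$ is $G$-conjugate to $e$, the claim holds for $K_e$.
\end{proof}

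\begin{proof}[Proof of Theorem \ref{main} iii)]
Symmetric subalgebras are spherical by the Iwasawa decomposition. By a theorem of Panyushev
\cite{P}, the centralizer of a nilpotent element $e$ is spherical if and only if $(\ad e)^4=0$.
This covers both kinds of K-matrices.

The linear system (\ref{Bint}) has coefficients in $\C[u]$, and its solution space is $\F K$ by
Lemma \ref{rigid}. So $K$ is proportional to a rational matrix.

Now let $K$ be a meromorphic, generically invertible solution. Write $K=\sum_if_i(u)M^i(u)$ with
rational matrices $M^i$ and meromorphic functions $f_i$ linearly independent over $\C(u)$. The
products $f_i(u)f_l(v)$ are independent over $\C(u,v)$, so $\Ec(M^i,M^l)=0$ for all $i,l$. Since
$\det K\neq0$, some $\C(u)$-linear combination $M$ of the $M^i$ is invertible. It is a rational
K-matrix, and Lemma \ref{rigid} makes every $M^i$ proportional to $M$. Hence $K$ is proportional
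to $M$.
\end{proof}

\section{Singular K-matrices in basic modules}
\label{Sec_basic}

Let $V$ be a fundamental $Y$-module. Then $V^\psi$ is fundamental with the same highest weight, so
it is a shift of $V$. Theorem \ref{main} therefore describes all singular solutions of the
ordinary Reflection equation on $V$. The non-zero orbits with $(\ad e)^3=0$ are read off the
weighted Dynkin diagrams in \cite{CM}:
$$
\begin{array}{c|l}
\g&\mbox{Jordan types}\\\hline
\mathfrak{sl}(N)&(2^r,1^{N-2r})\\
\mathfrak{sp}(N)&(2^r,1^{N-2r})\\
\mathfrak{so}(N)&(2^{2r},1^{N-4r}),\ (3,1^{N-3})
\end{array}
\qquad
\begin{array}{c|l|l}
\g&\mbox{orbits}&\mbox{dimensions}\\\hline
G_2&A_1&6\\
F_4&A_1,\ \tilde A_1&16,\ 22\\
E_6&A_1,\ 2A_1&22,\ 32\\
E_7&A_1,\ 2A_1,\ (3A_1)''&34,\ 52,\ 54\\
E_8&A_1,\ 2A_1&58,\ 92
\end{array}
$$
The natural modules of the classical algebras, and the smallest modules of $G_2$, $F_4$, $E_6$ and
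$E_7$, extend to $Y$ with $J=0$ \cite{D1}. For them $V^\psi=V$ and $K_0$ is a scalar. We divide
$K_e$ by this scalar, so that (\ref{Ke}) starts with $1+ue$. Below we use the grading defined by
an $\mathfrak{sl}(2)$-triple through $e$.

\subsection{Square zero invariants}

If $e^2=0$ on $V$, then the weights of $\End V$ do not exceed $2$, and
$$
K_e(u)=1+ue.
$$
This exhausts the singular K-matrices in the natural modules of $\mathfrak{sl}(N)$ and
$\mathfrak{sp}(N)$. For $\mathfrak{sl}(N)$ it agrees with \cite{MRS,A2}. The formula also applies
to the minimal orbit in the modules of dimensions $7$, $26$, $27$ and $56$. For $G_2$ it gives the
complete answer in the module of dimension $7$.

\subsection{The remaining orthogonal orbit}

Let $\g=\mathfrak{so}(N)$, $N\geqslant5$, with the form $\frac12\tr(xy)$. The R-matrix on $\C^N$ is
proportional to $1+P/u-Q/(u+\kappa)$, where $P$ is the flip, $Q$ is its partial transpose, and
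$\kappa=N/2-1$.

\begin{propn}
Up to a scalar factor, the singular K-matrices on $\C^N$ are $1+ue$ with a non-zero
$e\in\mathfrak{so}(N)$ of square zero, and
$$
1+ue+\Bigl(\frac{u^2}2+\frac{(N-4)u}8\Bigr)e^2
$$
with $e\in\mathfrak{so}(N)$ of Jordan type $(3,1^{N-3})$.
\end{propn}

\begin{proof}
Only the second orbit is left to consider. The top weight of $\End V$ is $4$, and its weight space
is $\C e^2$. So $K_e=1+ue+f(u)e^2$ for some $f\in\F$. Choose isotropic vectors $w_\pm$ with
$(w_+,w_-)=1$ and a unit vector $w_0$ orthogonal to them, such that $ew_-=w_0$ and $ew_0=-w_+$. Let
$z$ be a unit vector orthogonal to all three.

The matrix entry of the Reflection equation from $w_-\tp z$ to $z\tp w_+$ gives
$f(u)/u-f(v)/v=(u-v)/2$. Thus $f(u)=u^2/2+cu$. With $p=u+v$ and $q=u-v$, the entry from
$w_-\tp w_-$ to $z\tp z$ gives
$$
(p+\kappa)\Bigl(\frac{p+1}p\bigl(f(u)+f(v)\bigr)-\frac{p-1}p\,uv\Bigr)-Nf(v)
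=\frac{(q+1)(q+\kappa)}q\bigl(f(u)-f(v)\bigr).
$$
The coefficient at $p^2$ yields $c=(\kappa-1)/4=(N-4)/8$.
\end{proof}

\end{document}
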